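\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathbb R_{++}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathscr M}
\newcommand{\law}{\operatorname{law}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\SBM}{{\rm SBM}}
\newcommand{\gSBM}{{\rm gSBM}}

\title{Geometric stretched Brownian motion from a linear problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
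Beiglb\"ock--Pammer--Riess \cite{BPR} and Backhoff--Loeper--Ob\l\'oj \cite{BLO} showed that geometric stretched Brownian motion is a change of numeraire of stretched Brownian motion. Both proofs are reductions to the existence and uniqueness theorem for the martingale Benamou--Brenier problem. We give a short proof which needs neither that theorem nor any other result on weak transport. The geometric problem, the arithmetic problem and their weak transport versions are all solved by one linear problem for the joint law of three real random variables. Existence comes from Prokhorov's theorem, and uniqueness from averaging two solutions.
\end{abstract}

\section{Overview}

Throughout, $\mu$ and $\nu$ are probabilities on $\RR=(0,\infty)$ with finite first moments, in convex order, and $m$ is their common mean. Among the martingales leading from $\mu$ to $\nu$, stretched Brownian motion (\SBM) maximizes the expected integral of the volatility. Geometric stretched Brownian motion (\gSBM) does the same for the volatility of the returns. The main theorem of Beiglb\"ock--Pammer--Riess \cite[Theorem 2.1]{BPR} expresses the geometric problem as a weak martingale transport problem. It also shows that the change of numeraire of Campi--Laachir--Martini \cite{CLM}, the \emph{CN-transformation}, turns \SBM{} into \gSBM.

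The shortest derivation of this correspondence that we know is due to Backhoff--Loeper--Ob\l\'oj \cite[Section 5]{BLO}, who match the two control problems by Girsanov's theorem. Like \cite{BPR}, they then take existence and uniqueness from Backhoff-Veraguas--Beiglb\"ock--Huesmann--K\"allblad \cite[Theorem 2.2]{BBHK}, and most of the work lies in that result. Its proof maximizes a nonlinear functional of transition kernels. Existence uses a Koml\'os-type theorem for kernels, together with concavity and upper semicontinuity of the functional. Uniqueness uses strict concavity, a disintegration of the control problem over the starting point, and Brenier's theorem. The proof for the static problem in \cite[Section 2.1]{Ts} relies instead on the general existence theory of weak transport.

Two observations let us dispense with these arguments.
\begin{enumerate}[label=(\roman*)]
\item The nonlinear functional arises from maximizing over the coupling with a Gaussian variable first. If the Gaussian variable is kept as a third coordinate, the problem is \emph{linear} on a compact convex set. Every maximizer lives on a graph, so there is only one.
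\item The geometric payoff is the \emph{mean of the terminal value} of the Brownian motion that Girsanov's theorem produces. It is therefore a value of the linear problem as it stands. The upper bound and uniqueness need no computation of the dynamics of $1/Y$, where $Y$ is the competing martingale, and no conditioning of the control problem.
\end{enumerate}

The remaining ingredients are not new. The change of measure is that of \cite{CLM,BPR,BLO}. The covariance form of the arithmetic payoff and the construction of the martingale from a monotone map are those of \cite{BBHK}, the latter going back to Bass \cite{Ba}. Averaging two optimizers is the usual way to prove uniqueness of optimal maps, see e.g.\ \cite{Sa}. Reading a mean as an expected drift is familiar from the F\"ollmer drift, see e.g.\ \cite{Le}. Note also that \cite{BBHK} treats $\R^d$, whereas the theorem considered here is one-dimensional, so that quantile functions suffice.

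In Section \ref{sec:CN} we fix notation and verify the facts on the CN-transformation that we need. In Section \ref{sec:gSBM} we state and prove the theorem. In Section \ref{sec:moments}, which is not needed for the proof, we note that the same argument solves the geometric problem under a much weaker moment condition.

\subsection{Martingale laws and the CN-transformation}\label{sec:CN}

For $I=\{0,1\}$ or $I=[0,1]$, let $\M_I(\mu,\nu)$ be the set of laws of $\RR$-valued martingales $(Y_t)_{t\in I}$ with $Y_0\sim\mu$ and $Y_1\sim\nu$. All martingales in continuous time will have continuous paths. By Strassen's theorem \cite{St}, the convex order guarantees $\M_{\{0,1\}}(\mu,\nu)\neq\emptyset$. We write $(\pi_y)_y$ for the disintegration of a coupling $\pi$ along its first coordinate, $\gamma_t$ for the centered Gaussian law of variance $t$, and $\Phi$ for the distribution function of $\gamma_1$.

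The CN-transformation of a martingale law $\pi$, and of a probability $\eta$ on $\RR$ with finite mean, is defined on test functions $g\geq0$ by
\[
 \int g\,dS(\pi)=\frac{\int y_1\,g(1/y)\,\pi(dy)}{\int y_1\,\pi(dy)},
 \qquad
 \int g\,dS(\eta)=\frac{\int y\,g(1/y)\,\eta(dy)}{\int y\,\eta(dy)},
\]
where the reciprocal of a path is taken pointwise. Put $\hat\mu:=S(\mu)$ and $\hat\nu:=S(\nu)$. Both have mean $1/m$.

Given a $\PP$-martingale $Y$ with law in $\M_I(\mu,\nu)$, set
\begin{equation}\label{eq:CN}
 \hat\PP:=\frac{Y_1}{m}\,\PP,\qquad X:=\frac1Y,\qquad\text{so that}\qquad \PP=mX_1\,\hat\PP .
\end{equation}
The density process of $\hat\PP$ is $Y/m$, and $XY\equiv1$. Hence $X$ is a $\hat\PP$-martingale from $\hat\mu$ to $\hat\nu$, and its law is $S(\law_\PP(Y))$. By \eqref{eq:CN}, repeating the operation returns $(\PP,Y)$. Thus $S$ is an involution which maps $\M_I(\mu,\nu)$ onto $\M_I(\hat\mu,\hat\nu)$. If $\pi\in\M_{\{0,1\}}(\mu,\nu)$, then $\pi_y$ has mean $y$, so
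\[
 \int g\,dS(\pi)=\int\frac ym\int g(1/y,x')\,S(\pi_y)(dx')\,\mu(dy)
 =\iint g(x,x')\,S(\pi_{1/x})(dx')\,\hat\mu(dx).
\]
In other words,
\begin{equation}\label{eq:kernel}
 S(\pi)_x=S(\pi_{1/x})\qquad\text{for $\hat\mu$-a.e.\ }x.
\end{equation}

Filtrations satisfy the usual conditions. Brownian motions start at $0$ and are Brownian with respect to the given filtration, so they are independent of $\F_0$. Besides It\^o's formula and isometry, we use two textbook results of stochastic calculus.
\begin{enumerate}
\item[(G)] \emph{Girsanov's theorem} \cite[Theorems VIII.1.4 and IV.3.6]{RY}. Let $B$ be a $\PP$-Brownian motion and $D$ a strictly positive martingale of mean one with $dD_t=\sigma_tD_t\,dB_t$. Then $\int_0^\cdot\sigma_s\,ds-B$ is a Brownian motion under $D_1\PP$.
\item[(R)] \emph{Martingale representation} \cite[Section III.4]{JS}. In the augmented filtration generated by a Brownian motion $W$ and an independent initial variable, every martingale has the form $M_0+\int_0^\cdot\Sigma_s\,dW_s$. In particular it is continuous.
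\end{enumerate}

\section{Geometric stretched Brownian motion}\label{sec:gSBM}

\subsection{The correspondence between \gSBM{} and \SBM}

The geometric and the arithmetic problem are
\begin{align}
 V^\gSBM(\mu,\nu)&:=\sup\Big\{\E\Big[\int_0^1\sigma_t\,dt\Big]:\ dY_t=\sigma_tY_t\,dB_t,\ Y_0\sim\mu,\ Y_1\sim\nu\Big\},\label{eq:geo}\\
 V^\SBM(\hat\mu,\hat\nu)&:=\sup\Big\{\hat\E\Big[\int_0^1\Sigma_t\,dt\Big]:\ dX_t=\Sigma_t\,dW_t,\ X_0\sim\hat\mu,\ X_1\sim\hat\nu\Big\}.\label{eq:ari}
\end{align}
The suprema run over all filtered probability spaces, Brownian motions $B,W$ and progressive real-valued integrands $\sigma,\Sigma$ for which $Y$ and $X$ are martingales. Since their terminal values are strictly positive, so are their paths. In particular $\int_0^1\sigma_t^2\,dt<\infty$ a.s. We denote by $\MCov(\eta,\gamma_1)$ the supremum of $\E[\xi Z]$ over all couplings with $\xi\sim\eta$ and $Z\sim\gamma_1$.

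The following is \cite[Theorem 2.1]{BPR}. We have included the well-posedness of \eqref{eq:ari} in the statement, because it will be proved and not assumed.

\begin{theorem}\label{thm:main}
Suppose that $\hat\nu=S(\nu)$ has finite second moment. Then
\begin{equation}\label{eq:values}
 V^\gSBM(\mu,\nu)=\sup_{\pi\in\M_{\{0,1\}}(\mu,\nu)}\int y\,\MCov(S(\pi_y),\gamma_1)\,\mu(dy)=m\,V^\SBM(\hat\mu,\hat\nu).
\end{equation}
Each of the problems \eqref{eq:geo} and \eqref{eq:ari} has an optimizer, unique in law, and these laws satisfy
\[
 \QQ^{\gSBM,\mu,\nu}=S\big(\QQ^{\SBM,\hat\mu,\hat\nu}\big).
\]
\end{theorem}

\subsection{A linear problem and the structure of the optimizer}

Call a triple of random variables $(X_0,X_1,Z)$ \emph{admissible} if
\[
 \law(X_0,X_1)\in\M_{\{0,1\}}(\hat\mu,\hat\nu)\qquad\text{and}\qquad\law(X_0,Z)=\hat\mu\otimes\gamma_1,
\]
and consider
\begin{equation}\label{eq:lin}
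 v:=\sup\big\{\E[X_1Z]:\ (X_0,X_1,Z)\text{ admissible}\big\}.
\end{equation}
Both the constraints and the objective are linear in the law of the triple.

\begin{proposition}\label{prop:lin}
Under the assumption of Theorem \ref{thm:main},
\begin{equation}\label{eq:weak}
 v=\sup_{\rho\in\M_{\{0,1\}}(\hat\mu,\hat\nu)}\int\MCov(\rho_x,\gamma_1)\,\hat\mu(dx)<\infty .
\end{equation}
There is a Borel function $f:\RR\times\R\to\RR$ such that the maximizers of \eqref{eq:lin} are exactly the triples with $(X_0,Z)\sim\hat\mu\otimes\gamma_1$ and $X_1=f(X_0,Z)$ a.s.
\end{proposition}

The function $f$ determines both optimal processes. On a probability space with measure $\hat\PP$, take $X_0\sim\hat\mu$ and an independent Brownian motion $W$, and let $(\F_t)$ be the augmented filtration they generate. Put
\begin{equation}\label{eq:bass}
 X_t:=\hat\E[f(X_0,W_1)\mid\F_t]=\int f(X_0,W_t+z)\,\gamma_{1-t}(dz),\qquad t\in[0,1].
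\end{equation}
The triple $(X_0,f(X_0,W_1),W_1)$ is admissible, so this martingale does start at $X_0$ and ends in $\hat\nu$. It is continuous by (R). We denote its law by $\QQ^*$, and we will show that \SBM{} is $\QQ^*$ and \gSBM{} is $S(\QQ^*)$.

\subsection{Proofs}

We begin with the classical Hoeffding--Fr\'echet rearrangement inequality, and include its proof for the sake of the equality case. For a probability $\eta$ on $\RR$, let $T_\eta(z):=\inf\{k>0:\eta((0,k])\geq\Phi(z)\}$. Then
\begin{equation}\label{eq:quantile}
 T_\eta(z)\leq k\iff\Phi(z)\leq\eta((0,k]),
\end{equation}
so $T_\eta$ is increasing and maps $\gamma_1$ to $\eta$.

\begin{lemma}\label{lem:HF}
Let $\eta$ have finite second moment, $\xi\sim\eta$ and $Z\sim\gamma_1$. Then $\E[\xi Z]\leq\E[T_\eta(Z)Z]$, with equality if and only if $\xi=T_\eta(Z)$ a.s. In particular, $\E[T_\eta(Z)Z]=\MCov(\eta,\gamma_1)$.
\end{lemma}

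\begin{proof}
For $k>0$, the events $A_k:=\{\xi>k\}$ and $A_k^*:=\{T_\eta(Z)>k\}$ have the same probability, and $A_k^*=\{Z>c_k\}$ with $c_k:=\Phi^{-1}(\eta((0,k]))$. If $c_k=\pm\infty$, the two events coincide a.s. Otherwise
\[
 \E[Z(1_{A_k^*}-1_{A_k})]=\E[(Z-c_k)(1_{A_k^*}-1_{A_k})]=\E[|Z-c_k|\,1_{A_k^*\triangle A_k}]\geq0,
\]
and this vanishes only if $A_k^*\triangle A_k$ is null. Integrating over $k>0$ gives the inequality. Equality holds if and only if $0=\int_0^\infty\PP(A_k^*\triangle A_k)\,dk=\E|T_\eta(Z)-\xi|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
\emph{Existence.} The set $\Gamma$ of laws of admissible triples consists of the probabilities $q$ on $\RR^2\times\R$ whose $(x_0,z)$-marginal is $\hat\mu\otimes\gamma_1$, whose $x_1$-marginal is $\hat\nu$, and which satisfy $\int(x_1-x_0)h(x_0)\,dq=0$ for all bounded continuous $h$. It is non-empty and convex. The three one-dimensional marginals are fixed, so $\Gamma$ is tight. For the same reason, the continuous functions $(x_1-x_0)h(x_0)$ and $x_1z$ are uniformly integrable over $\Gamma$; for the latter we use
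\begin{equation}\label{eq:dom}
 x_1|z|\leq x_1^2+z^2 .
\end{equation}
Their integrals therefore pass to weak limits. By Prokhorov's theorem $\Gamma$ is compact, and $v$ is finite and attained.

\emph{Maximizers live on graphs.} For $\rho\in\M_{\{0,1\}}(\hat\mu,\hat\nu)$ put $f_\rho(x,z):=T_{\rho_x}(z)$, which is Borel by \eqref{eq:quantile}. Let $(X_0,X_1,Z)$ be admissible with $(X_0,X_1)\sim\rho$. Given $X_0=x$, we have $X_1\sim\rho_x$ and $Z\sim\gamma_1$. Lemma \ref{lem:HF} yields
\[
 \E[X_1Z]\leq\E[f_\rho(X_0,Z)Z]=\int\MCov(\rho_x,\gamma_1)\,\hat\mu(dx),
\]
with equality if and only if $X_1=f_\rho(X_0,Z)$ a.s. For every $\rho$, the triple $(X_0,f_\rho(X_0,Z),Z)$ is itself admissible. This proves \eqref{eq:weak}, and shows that every maximizer is concentrated on the graph of a function of $(x_0,z)$.

\emph{Uniqueness.} If $q,q'\in\Gamma$ are maximizers, then so is $(q+q')/2$, which is thus concentrated on the graph of some function $f$. Then $q$ and $q'$ are both concentrated on this graph. They have the same $(x_0,z)$-marginal, so $q=q'$.
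\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:kernel} and the definition of $\hat\mu$,
\[
 \int y\,\MCov(S(\pi_y),\gamma_1)\,\mu(dy)=m\int\MCov(S(\pi)_x,\gamma_1)\,\hat\mu(dx).
\]
Since $S$ is a bijection, \eqref{eq:weak} shows that the middle term of \eqref{eq:values} equals $mv$.

\emph{Step 1: one inequality for both problems.} Let $X$ be a continuous $\hat\PP$-martingale from $\hat\mu$ to $\hat\nu$, and let $W$ be any $\hat\PP$-Brownian motion in the same filtration. Then $(X_0,X_1,W_1)$ is admissible, and we claim that
\begin{equation}\label{eq:key}
 \hat\E[X_1W_1]\leq v,\qquad\text{with equality only if }\law_{\hat\PP}(X)=\QQ^*.
\end{equation}
Indeed, equality forces $X_1=f(X_0,W_1)$ by Proposition \ref{prop:lin}. As $W_1-W_t$ is independent of $\F_t$, the martingale $X$ is then given by the last expression in \eqref{eq:bass}. Since $X_0\sim\hat\mu$ is independent of $W$, its law is $\QQ^*$.

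\emph{Step 2: upper bound and uniqueness in \eqref{eq:geo}.} Given a competitor $(\PP,Y,\sigma,B)$, define $\hat\PP$ and $X$ by \eqref{eq:CN}. By (G) with $D=Y/m$, the process $W:=\int_0^\cdot\sigma_s\,ds-B$ is a $\hat\PP$-Brownian motion. Now $\int_0^1\sigma_t\,dt=W_1+B_1$, the variable $B_1$ is centered under $\PP$, and $\E|W_1|=m\hat\E[X_1|W_1|]<\infty$ by \eqref{eq:dom}. Hence
\begin{equation}\label{eq:mean}
 \E\Big[\int_0^1\sigma_t\,dt\Big]=\E[W_1]=m\,\hat\E[X_1W_1].
\end{equation}
By \eqref{eq:key}, the payoff is at most $mv$. If it equals $mv$, then $\law_{\hat\PP}(X)=\QQ^*$, that is, $\law_\PP(Y)=S(\QQ^*)$.

\emph{Step 3: attainment in \eqref{eq:geo}.} Take $\hat\PP,W,X$ as in \eqref{eq:bass}, so that $\hat\E[X_1W_1]=v$. Since $X$ is strictly positive, (R) gives $dX_t=\sigma_tX_t\,dW_t$ for some $\sigma$. Set $\PP:=mX_1\hat\PP$, $Y:=1/X$ and $B:=\int_0^\cdot\sigma_s\,ds-W$. Under $\PP$, the process $Y$ is a martingale from $\mu$ to $\nu$, and $B$ is a Brownian motion by (G) with $D=mX$. It\^o's formula gives
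\[
 dY_t=-\sigma_tY_t\,dW_t+\sigma_t^2Y_t\,dt=\sigma_tY_t\,dB_t .
\]
So $(\PP,Y,\sigma,B)$ is a competitor. Step 2 applied to it returns $\hat\PP,X,W$, and by \eqref{eq:mean} its payoff is $mv$. Thus $V^\gSBM(\mu,\nu)=mv$, and $S(\QQ^*)$ is the unique optimal law.

\emph{Step 4: the problem \eqref{eq:ari}.} Every competitor is a square-integrable martingale, so It\^o's isometry gives $\hat\E[\int_0^1\Sigma_t\,dt]=\hat\E[(X_1-X_0)W_1]=\hat\E[X_1W_1]$. By (R), the process \eqref{eq:bass} is a competitor, and its payoff is $v$. By \eqref{eq:key}, $V^\SBM(\hat\mu,\hat\nu)=v$ and $\QQ^*$ is the unique optimal law.
\end{proof}

\section{The moment assumption}\label{sec:moments}

The second moment condition on $\hat\nu$ means $\int y^{-1}\,\nu(dy)<\infty$. For irreducible marginals, the existence theory of \SBM{} was extended to moments of order $p>1$ in \cite{HJLOP}. Our treatment of the geometric problem does not pass through \eqref{eq:ari}, and it works under a logarithmic condition.

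\begin{proposition}
Suppose only that $\int\sqrt{\log^+(1/y)}\,\nu(dy)<\infty$. Then $V^\gSBM(\mu,\nu)$ is finite, the first equality in \eqref{eq:values} holds, and \eqref{eq:geo} has the unique optimal law $S(\QQ^*)$, with $\QQ^*$ defined by \eqref{eq:bass}.
\end{proposition}

\begin{proof}
Outside Step 4, second moments served only to make $x_1z$ integrable, and uniformly so over $\Gamma$, through \eqref{eq:dom}. This includes the use of Fubini's theorem in Lemma \ref{lem:HF}. Replace \eqref{eq:dom} by
\[
 x_1|z|\leq2x_1\sqrt{\log^+x_1}+|z|e^{z^2/4},
\]
which follows by distinguishing whether $x_1\leq e^{z^2/4}$ or not. The second term is $\gamma_1$-integrable. The first has $\hat\nu$-integral $\frac2m\int\sqrt{\log^+(1/y)}\,\nu(dy)<\infty$, and so is also $\rho_x$-integrable for $\hat\mu$-a.e.\ $x$ whenever $\rho\in\M_{\{0,1\}}(\hat\mu,\hat\nu)$. The rest of the argument is unchanged.
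\end{proof}

\begin{thebibliography}{99}

\bibitem{BLO} J.~Backhoff, G.~Loeper, and J.~Ob\l\'oj. Geometric martingale Benamou--Brenier transport and geometric Bass martingales. arXiv:2406.04016.

\bibitem{BBHK} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, and S.~K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.}, 48(5):2258--2289, 2020.

\bibitem{Ba} R.~F. Bass. Skorokhod imbedding via stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, pages 221--224. Springer, 1983.

\bibitem{BPR} M.~Beiglb\"ock, G.~Pammer, and L.~Riess. Change of numeraire for weak martingale transport. arXiv:2406.07523.

\bibitem{CLM} L.~Campi, I.~Laachir, and C.~Martini. Change of numeraire in the two-marginals martingale transport problem. \emph{Finance Stoch.}, 21(2):471--486, 2017.

\bibitem{HJLOP} M.~Hasenbichler, B.~Joseph, G.~Loeper, J.~Ob\l\'oj, and G.~Pammer. The martingale Sinkhorn algorithm. arXiv:2310.13797.

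\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem{Le} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(3):885--899, 2013.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{Sa} F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem{St} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{Ts} B.~Tschiderer. $q$-Bass martingales. arXiv:2402.05669.

\end{thebibliography}

\end{document}
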